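# Reciprocity for tilings by dominoes and squares, and Propp's four 2-adic conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn proved that the number of domino tilings of a $2n\times2n$ square is $2^nf(n)^2$, where $f$ is 2-adically continuous and $f(-1-n)=\pm f(n)$. Propp observed similar behavior in two tiling problems with no known product formula, and made four conjectures. We settle all four.

Our main theorem is a reciprocity law for tilings by dominoes and $2\times2$ squares. It holds for Aztec diamonds and for the even dilates of every polyomino bounded by a simple closed curve. The number of tilings is periodic modulo every power of 2, and its value at a negative dilation is minus the number of tilings of the interior. This proves Propp's functional equation over the profinite integers. His first two conjectures as stated hold modulo 16 and fail modulo 32, where the period is 96. His other two conjectures are true.

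## 1. Introduction

### 1.1 The problem and previous results

Cohn's theorem [Co] rests on Kasteleyn's product formula. Propp [P1] asked whether the phenomenon persists where no such formula is available.

The Aztec diamond $AD_n$ is the union of the unit cells contained in $|x|+|y|\le n+1$. Let $M(n)$ count its tilings by dominoes and $2\times2$ squares:
$$1,\ 3,\ 19,\ 293,\ 10917,\ 996599,\ \dots\qquad(n\ge0).$$
Let $L(n)$ count its tilings by $2\times2$ squares and horizontal skew tetrominoes (two horizontal dominoes in adjacent rows, offset by one cell):
$$1,\ 2,\ 6,\ 40,\ 364,\ 7904,\ \dots\qquad(n\ge1).$$
Propp's conjectures are the following, for all $k\ge1$.

* **(C1)** $M(n+2^k)\equiv M(n)\pmod{2^k}$.
* **(C2)** If $n+n'\equiv-3\pmod{2^k}$, then $M(n)+M(n')\equiv0\pmod{2^k}$.
* **(C3)** For $m\ge1$, the numbers $L_0(m)=L(2m)/2^{2m-1}$ and $L_1(m)=L(2m-1)/2^{m-1}$ are odd integers.
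* **(C4)** $L_i(m+2^k)\equiv L_i(m)\pmod{2^k}$ for $i=0,1$.

To my knowledge, the best previous results are these.

* If each square has weight $-1$, the tilings of a simply connected tileable region by dominoes and squares have total weight 1 (Ehrenborg [E]; see also Jojić [J]). Hence $M(n)$ is odd, which is the case $k=1$ of (C1) and (C2).
* A lemma of Ciucu [Ci] gives $2^{\lfloor n/2\rfloor}\mid L(n)$, as noted in [P1].

There is further work on the power of 2 dividing matching numbers [Pa, BL, D], and a reciprocity theorem for domino tilings of strips of fixed width [P2]. Propp singles out [Co] as the only work he knows that gives detailed 2-adic information about the odd part of a tiling number.

### 1.2 New results

A *region* is a finite union of unit cells. For a region $R$, put
$$F(R;w)=\sum w^{\#\text{squares}},\qquad M(R)=F(R;1),$$
where the sum is over tilings by dominoes and $2\times2$ squares, and $F(\emptyset;w)=1$. Let $\iota(R)$ be the number of lattice points in the topological interior of $R$. Let $R^\circ$ be the union of the cells contained in that interior. A *block region* is a finite union of *blocks* $[2i,2i+2]\times[2j,2j+2]$.

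**Theorem 1 (reciprocity).** *Consider either of the following families.*

* *$R_n=R_n^*=nR$, where $R$ is any block region bounded by a simple closed curve.*
* *$R_n=AD_n$ and $R_n^*=AD_{n-1}$.*

*In both cases $R_0=\emptyset$. There are integer-valued quasi-polynomials $\alpha_k$ of degree at most $3k$ such that $F_n(w):=\sum_{k\ge0}\alpha_k(n)(1+w)^k$ is a finite sum for every $n\in\mathbb Z$, and*
$$F_n(w)=F(R_n;w)\quad(n\ge0),\qquad F_{-n}(w)=(-w)^{\iota(R_n^*)}\,F\big((R_n^*)^\circ;1/w\big)\quad(n\ge1).$$

**Corollary 2.** *If $w\in\mathbb Z$ and a prime $p$ divides $w+1$, then $F(R_n;w)$ is purely periodic in $n$ modulo every power of $p$. In particular, $n\mapsto M(R_n)$ extends to a continuous function $\widehat M:\widehat{\mathbb Z}\to\mathbb Z_2$ on the profinite integers. It satisfies*

* *$\widehat M(-n)=-M((nR)^\circ)$ for $n\ge1$, for every block region $R$ as above;*
* *$\widehat M(-1-n)=-\widehat M(n)$ for the $2n\times2n$ squares;*
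* *$\widehat M(-3-n)=-\widehat M(n)$ for the Aztec diamonds.*

The last identity is the functional equation Propp predicted. He predicted it on $\mathbb Z_2$, but the larger domain is necessary. We write $[\,\cdot\,]$ for an indicator.

**Theorem 3.** *The sequence $M(n)$ is not 2-adically continuous. Conjectures (C1) and (C2) hold for $k\le4$ and fail for every $k\ge5$. Explicitly,*
$$M(n)\equiv 2\lceil n/2\rceil+1+16\left(n+\binom{n+1}4+[\,3\nmid n\,]\right)\pmod{32},\tag{1}$$
*and the least period modulo 32 is 96.*

For example, $M(32)-M(0)\equiv M(14)+M(15)\equiv16\pmod{32}$.

**Theorem 4.** *Conjectures (C3) and (C4) are true.*

As in [Co], we expand each count in a 2-adically convergent series with quasi-polynomial terms. Here the terms come from counting lattice points and lattice paths. The only numerical input is Propp's table of $M(0),\dots,M(12)$, which is used solely to obtain the explicit formula (1) and its consequences.

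## 2. Tilings and antichains

For a finite poset $P$, let $Z_P(t)=\sum_A t^{|A|}$, summed over antichains. Equivalently, $Z_P(t)=\sum_J t^{|\max J|}$, summed over order ideals.

### 2.1 Height functions

Put $\ell(x)=x_3+x_4-x_1-x_2$ and $\mathbf 1=(1,1,1,1)$. Order
$$\Lambda=\{x\in\mathbb Z^4:\ell(x)\in\{0,1\}\}$$
coordinatewise. An element with $\ell=0$ is covered by the two elements obtained by raising $x_3$ or $x_4$. An element with $\ell=1$ is covered by the two obtained by raising $x_1$ or $x_2$. Thus $\Lambda$ is graded by $\rho(x)=x_1+x_2+x_3+x_4+2$.

We say that $x$ lies *over* the grid vertex $\pi(x)=(x_1-x_2,\,x_3-x_4)$. The elements over a vertex form a *column* $x+\mathbb Z\mathbf 1$. Orient the grid edge from $\pi(x)$ to $\pi(y)$ whenever $y$ covers $x$. This is the usual chessboard orientation, in which each vertex has two opposite outgoing edges.

A nonempty proper ideal $I\subset\Lambda$ has a top element over each vertex $v$. Let $h(v)$ be its rank. Along each oriented edge, $h$ changes by $1$ or $-3$. Conversely, any choice of top elements with this property defines an ideal. These functions $h$ are Thurston's height functions [T, EKLP]. Hence such ideals, up to translation by $\mathbb Z\mathbf 1$, correspond bijectively to domino tilings of the plane. An edge bisects a domino exactly when $h$ changes by $-3$ along it.

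Call a region $R$ *simply connected* if the closure of its complement is connected. Suppose $R$ is simply connected, and fix an ideal $I_0$ with no domino crossing $\partial R$. Call an ideal *admissible* if it agrees with $I_0$ over all vertices not interior to $R$. Let $P(R)$ be the set of elements lying in some but not all admissible ideals.

The next lemma is the standard description of the cubes of a distributive lattice; compare [E].

**Lemma 5.** *The set $P(R)$ is finite and order-convex in $\Lambda$, and $F(R;w)=Z_{P(R)}(1+w)$.*

*Proof.* Extend each domino tiling of $R$ to the plane using the tiling of $I_0$. The grid edges in the closure of the complement form a connected graph. So domino tilings of $R$ correspond bijectively to admissible ideals.

Admissible ideals are closed under union and intersection. They are therefore all the ideals between some $I_{\min}$ and $I_{\max}$, and they correspond to the ideals of $P(R)=I_{\max}\setminus I_{\min}$.

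The maximal elements of $I\cap P(R)$ are the maximal elements of $I$ over interior vertices. They correspond to the interior vertices at which both outgoing edges bisect dominoes. At such a vertex the two dominoes can be fused into a square. Distinct vertices use distinct dominoes, because an edge has only one tail. Every tiling by dominoes and squares arises exactly once by fusing at some subset of these vertices. Thus $I$ contributes $(1+w)^{|\max(I\cap P(R))|}$. ∎

### 2.2 The posets of our regions

For $x\in\mathbb Z^4$, let the *shadow* $\operatorname{sh}(x)$ be the union of the blocks $(i,j)$ with $i$ between $x_1$ and $-1-x_2$, and $j$ between $x_3$ and $-1-x_4$. Here "between" is inclusive, in either order. The shadow is a rectangle centered at $\pi(x)$. Also put
$$Q_n=\{(-a,-b,c,d):\ a,b,c,d\in\mathbb Z_{\ge0},\ a+b+c+d\in\{n-2,n-1\}\}.$$
For $P\subset\mathbb Z^4$, put $P^\flat=\{x:\ x\in P,\ x+\mathbf 1\in P\}$.

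**Lemma 6.** *For suitable $I_0$:*

1. *If $R$ is a simply connected block region, then $P(R)=\{x\in\Lambda:\operatorname{sh}(x)\subset R\}$.*
2. *$P(AD_n)$ is a translate of $Q_n$.*
3. *In both cases $P(R)$ meets exactly $\iota(R)$ columns, and $P(R)^\flat\cong P(R^\circ)$.*

*Proof.* (1) The elements of rank 0 are $z_{ij}=(i,-1-i,j,-1-j)$, and $z_{ij}$ lies over the center of block $(i,j)$. Take $I_0=\{\rho<0\}$. Its height is $-4$ at block centers and lies in $\{-1,-2,-3\}$ elsewhere. So none of its dominoes crosses a side of a block.

For $x\in\Lambda$, the integers $s=x_1+x_2+1$ and $s'=x_3+x_4+1$ differ by at most 1, so they do not have opposite signs. It follows that $\operatorname{sh}(x)$ consists of the blocks $(i,j)$ for which $z_{ij}$ is comparable with $x$.

Suppose $\operatorname{sh}(x)\subset R$ and $\rho(x)\ge0$. Each $y\le x$ with $\rho(y)\ge0$ has $\operatorname{sh}(y)\subset\operatorname{sh}(x)$, so it lies over an interior vertex. Hence $I_0\cup\{y\le x\}$ is admissible. If $\rho(x)<0$, then $I_0\setminus\{y\ge x\}$ is admissible for the same reason. In either case $x\in P(R)$.

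Conversely, let $x\in P(R)$. If $z_{ij}\le x$, then $z_{ij}\in I_{\max}\setminus I_0$, so the center of block $(i,j)$ is interior to $R$. If $x<z_{ij}$, then $z_{ij}$ covers some $y\ge x$, and $y\in I_0\setminus I_{\min}$. So the midpoint of a side of that block is interior to $R$. In either case the block lies in $R$.

(2) Replace $\Lambda$ by its translate $\{\ell\in\{n-2,n-1\}\}$, and write $x=(-a,-b,c,d)$. Consider the ideals
$$I_0=\{\min(c,d)<0\},\qquad I_1=\{\min(a,b)\ge0\}.$$
Over the vertex $(p,q)$ we have
$$\min(a,b)+\min(c,d)=(\ell-|p|-|q|)/2.$$
So $Q_n=I_1\setminus I_0$ meets exactly the columns with $|p|+|q|\le n-1$, which lie over the interior vertices of $AD_n$. Also $I_0$ and $I_1$ agree when $|p|+|q|\in\{n,n+1\}$, and hence on the boundary.

Membership in $I_0$ is unaffected by changing $a$ or $b$, so no horizontal edge bisects a domino of $I_0$. Likewise no vertical edge bisects a domino of $I_1$. Therefore no domino of $I_0$ crosses the boundary. The ideal $I_0\cup I_1$ is admissible, so $Q_n\subset P(AD_n)$.

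Let $x\notin Q_n$ lie over an interior vertex. If $c<0$, move upward by alternately raising $d$ and lowering $a$. We stay in $I_0$ and reach the boundary, so $x$ lies in every admissible ideal. If $a<0$, move downward by alternately raising $b$ and lowering $c$. We stay outside $I_1$ and reach the boundary, so $x$ lies in no admissible ideal. The cases $d<0$ and $b<0$ are symmetric.

(3) For the diamond we have already counted the columns. The set $Q_n^\flat$ is given by $a,b\ge1$, so it is a translate of $Q_{n-2}$. Also $AD_n^\circ=AD_{n-2}$. (Both are empty for $n\le2$.)

For a block region, each vertex lies under an element with $|\rho|\le2$ whose shadow is the union of the blocks containing that vertex. This gives the number of columns.

The region $R^\circ$ is the union of the $2\times2$ squares centered at interior block corners. It is simply connected, since the closure of its complement consists of the cells meeting the closure of the complement of $R$. Its translate $R'=R^\circ-(1,1)$ consists of the blocks $B$ with $B+[0,2]^2\subset R$.

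For $x\in\Lambda$, put $x'=x+(0,1,0,1)\in\Lambda$. The numbers $s,s'$ are both at least $-1$ or both at most $-1$. In each case the definition gives
$$\operatorname{sh}(x)\cup\operatorname{sh}(x+\mathbf 1)=\operatorname{sh}(x')+[0,2]^2 .$$
So $x\in P(R)^\flat$ if and only if $x'\in P(R')$. ∎

### 2.3 Dilation

For a finite set $X\subset\mathbb Z^4$ and $n\ge1$, define
$$P_n^{+}=\{x\in\mathbb Z^4:\lfloor x/n\rfloor\in X,\ \ell(x)\in\{0,1\}\},$$
$$P_n^{-}=\{x\in\mathbb Z^4:\lfloor x/n\rfloor\in X,\ \ell(x)\in\{0,-1\}\},$$
with floors taken coordinatewise. Both of our families have this form.

* For a block region $R$, take $X=\{x\in\mathbb Z^4:\operatorname{sh}(x)\subset R\}$. Since $\lfloor(-1-u)/n\rfloor=-1-\lfloor u/n\rfloor$, we get $P_n^+=P(nR)$. Exchanging $(x_1,x_2)$ with $(x_3,x_4)$ carries $P_n^-$ to the poset of the mirror image of $nR$.
* For diamonds, take $X=\{(-1,-1,0,-1)\}$. Writing $x=(-1-a,-1-b,c,d-n)$ shows that $P_n^+$ and $P_n^-$ are translates of $Q_n$ and $Q_{n-1}$.

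Thus $P_n^+$ is the poset of $R_n$, and $P_n^-$ is the poset of $R_n^*$ up to reflection.

## 3. Proof of the reciprocity theorem

Write $x\ll y$ if $x+\mathbf 1\le y$. Call a set *sparse* if it contains no pair $x\ll y$. Let $\sigma_k(P)$ be the number of sparse $k$-subsets of $P$.

We use Ehrhart reciprocity for a translated lattice. It is a special case of McMullen's theorem on lattice-invariant valuations [M].

> Let $K\subset\mathbb R^d$ be a $d$-dimensional rational polytope, and let $\mathcal L$ be a coset of $\mathbb Z^d$. Then $|nK\cap\mathcal L|$ agrees for all integers $n\ge0$ with a quasi-polynomial of degree at most $d$. For $n\ge1$, its value at $-n$ is $(-1)^d\,|(-n\operatorname{int}K)\cap\mathcal L|$.

**Proposition 7.** *Let $X\subset\mathbb Z^4$ be finite and $k\ge1$. The number of $k$-element antichains of $P_n^+$ agrees for all $n\ge1$ with a quasi-polynomial $\alpha_k(n)$ of degree at most $3k$. Moreover $\alpha_k(0)=0$, and*
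$$\alpha_k(-n)=(-1)^k\sigma_k(P_n^-)\qquad(n\ge1).$$

*Proof.* Let $H$ be an acyclic digraph on $\{1,\dots,r\}$, with $|H|$ arcs. Let $\Omega_H(n)$ count the tuples $(x^1,\dots,x^r)$ in $P_n^+$ with $x^i\le x^j$ for each arc $i\to j$. Let $\Omega_H^*(n)$ count the tuples in $P_n^-$ with $x^i\ll x^j$ for each arc. Put
$$T_r=\sum_H(-1)^{|H|}\Omega_H,\qquad T_r^*=\sum_H(-1)^{|H|}\Omega_H^* .$$

**Step 1: inclusion–exclusion.** For $n\ge1$, with $\alpha_0=1$, we claim that
$$\sum_rT_r(n)\frac{u^r}{r!}=\sum_k\alpha_k(n)(1-e^{-u})^k,\qquad \sum_rT_r^*(n)\frac{u^r}{r!}=\sum_k\sigma_k(P_n^-)(e^u-1)^k.\tag{2}$$

Fix a tuple in $P_n^+$, and sum the signs of the digraphs compatible with it. If $x^i<x^j$ for some $i,j$, toggling the arc $i\to j$ preserves acyclicity, so the sum is 0.

Otherwise the image of the tuple is an antichain, and the sum factors over its fibers. A fiber of size $m$ contributes the signed count of acyclic digraphs on $m$ vertices, which is $(-1)^{m-1}$. To see this, apply inclusion–exclusion to nonempty sets of sources. For a proper subset, the arcs to its complement are unconstrained, so its term vanishes. Only the full set contributes.

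This proves the first identity. For the second, toggling shows that a tuple contributes 1 if its image is sparse and 0 otherwise.

**Step 2: reduction to two levels.** Both $\Omega_H$ and $\Omega_H^*$ depend only on the transitive closure of $H$. If that closure has a relation which is not a cover, toggling the corresponding arc cancels all digraphs with that closure. So in $T_r$ and $T_r^*$ we may keep only the digraphs in which no vertex is both a head and a tail. Call these *two-level* digraphs.

**Step 3: reciprocity for two-level digraphs.** Fix a two-level $H$ with $r\ge1$. Split the count $\Omega_H(n)$ according to the values $c^i=\lfloor x^i/n\rfloor\in X$ and $e_i=\ell(x^i)\in\{0,1\}$. Put $y^i=x^i+\theta^i$, where
$$10\,\theta^i=\begin{cases}(1+5e_i,\ 1+5e_i,\ 1,\ 1)&\text{if $i$ is the tail of an arc},\\ (9,\ 9,\ 9-5e_i,\ 9-5e_i)&\text{otherwise.}\end{cases}$$
Then $\theta^i\in(0,1)^4$ and $\ell(y^i)=0$. For each arc $i\to j$, we have $\theta^i_a<\theta^j_a$ in every coordinate $a$. Consequently
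$$x^i_a\le x^j_a\iff y^i_a\le y^j_a\iff y^i_a<y^j_a.\tag{3}$$

The tuples $y$ range over a coset $\mathcal L$ of the integer lattice in the $3r$-dimensional space $V=(\ker\ell)^r$. We are counting $nK\cap\mathcal L$, where
$$K=\{y\in V:\ y^i\in c^i+[0,1]^4,\ \ y^i\le y^j\text{ for each arc }i\to j\}.$$
Let $K'$ be defined by the corresponding strict inequalities. Every point of $nK\cap\mathcal L$ lies in $nK'$.

Now let $y\in\mathcal L$, and put $\bar x^i=-\mathbf 1-x^i=\lfloor-y^i\rfloor$. Then $\ell(\bar x^i)=-e_i$. By (3), we have $y\in-nK'$ if and only if
$$\lfloor\bar x^i/n\rfloor=c^i\ \text{ for all }i,\qquad \bar x^i\ll\bar x^j\ \text{ for each arc }i\to j.$$
So $(-nK')\cap\mathcal L$ counts the corresponding part of $\Omega_H^*(n)$.

If $K'$ is empty, both counts vanish. Otherwise $K'=\operatorname{int}K$, and Ehrhart reciprocity applies. Since $0\notin\mathcal L$, the value at $n=0$ is 0. Summing over the $c^i$ and $e_i$ shows that $\Omega_H$ is a quasi-polynomial of degree at most $3r$, with
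$$\Omega_H(0)=0,\qquad\Omega_H(-n)=(-1)^r\Omega_H^*(n).$$

**Step 4: conclusion.** By (2), $\alpha_k$ is a fixed rational linear combination of $T_1,\dots,T_k$. So it is a quasi-polynomial of degree at most $3k$ that vanishes at 0. The first identity in (2) then holds at negative integers too. Hence
$$\sum_k\alpha_k(-n)(1-e^{-u})^k=\sum_rT_r^*(n)\frac{(-u)^r}{r!}=\sum_k\sigma_k(P_n^-)(e^{-u}-1)^k.$$
Compare coefficients of the powers of $1-e^{-u}$. ∎

The next lemma converts sparse sets back into antichains, and hence into tilings.

**Lemma 8.** *If $P\subset\Lambda$ is finite, order-convex and meets $\iota$ columns, then*
$$\sum_k\sigma_k(P)u^k=(1+u)^{\iota}\,Z_{P^\flat}\!\left(\frac u{1+u}\right).$$

*Proof.* For $S\subset P$, let $J(S)=\{x\in P:x\ll y\text{ for some }y\in S\}$. If $x,y\in P$ and $x\ll y$, convexity gives $x+\mathbf 1\in P$ and $y-\mathbf 1\in P$. So $J(S)$ is the ideal of $P^\flat$ generated by $(S-\mathbf 1)\cap P^\flat$. The set $S$ is sparse exactly when $S\cap J(S)=\emptyset$.

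Fix an ideal $J$ of $P^\flat$. It meets each column of $P$ in a proper initial segment. Let $C$ consist of the lowest element of $P\setminus J$ in each column, so that $|C|=\iota$. Then $S$ is sparse with $J(S)=J$ if and only if
$$(\max J)+\mathbf 1\subset S\subset C.$$
These sets $S$ have total weight $u^{|\max J|}(1+u)^{\iota-|\max J|}$. Sum over $J$. ∎

*Proof of Theorem 1.* Lemma 5, §2.3 and Proposition 7 give the statement for $n\ge0$. For $n\ge1$ they give
$$F_{-n}(w)=\sum_k\sigma_k(P_n^-)(-1-w)^k.$$
Apply Lemma 8 with $u=-1-w$. Then $1+u=-w$ and $u/(1+u)=1+1/w$. Lemmas 6(3) and 5 finish the proof. ∎

*Proof of Corollary 2.* Modulo $p^k$, only $\alpha_0,\dots,\alpha_{k-1}$ contribute to $F_n(w)$. An integer-valued quasi-polynomial is periodic on $\mathbb Z$ modulo any positive integer. This gives periodicity, and shows that $\widehat M(n)=F_n(1)$ for all $n\in\mathbb Z$.

For a block region that is a disc, $\iota$ is the total number of blocks, interior block sides and interior block corners. This is odd by Euler's formula. Also $\iota(AD_n)=n^2+(n-1)^2$ is odd for $n\ge1$. The three identities follow from Theorem 1, and the last two extend to $\widehat{\mathbb Z}$ by continuity. ∎

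## 4. A period of three

**Proposition 9.** *For Aztec diamonds, $\alpha_1$, $\alpha_2$, $\alpha_3$ and $\alpha_4(n)-\frac1{729}[\,3\mid n\,]$ are polynomials in $n$.*

*Proof.* Use the coordinates $(a,b,c,d)$ on $Q_n$. Going up in the order weakly decreases $a,b$ and weakly increases $c,d$. Call $e=n-1-(a+b+c+d)\in\{0,1\}$ the *defect*. Since $\Omega_H$ is multiplicative over components, we examine connected two-level digraphs with at most four vertices.

**Trees.** A single vertex gives $|Q_n|=n(n+1)(2n+1)/6$. Any other such tree consists of an arc $x\le y$, possibly with extra leaves above $x$ or below $y$. The numbers of elements weakly above and weakly below $(a,b,c,d)$ are
$$(a+1)(b+1)(a+b+2e+1)\quad\text{and}\quad(c+1)(d+1)(c+d+2e+1).$$
So, after fixing the two defects, we must sum a polynomial over the pairs
$$x=(a+a',b+b',c,d),\qquad y=(a,b,c+c',d+d').$$
Here $a+b+c+d\le n-1$, and the defects determine $a'+b'$ and $c'+d'$. The sum of a polynomial over nonnegative $a',b'$ with $a'+b'=s$ is polynomial for all $s\ge-1$, and likewise for $c',d'$. The remaining sum over $a+b+c+d\le n-1$ is a polynomial in $n$.

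**The four-cycle.** The only remaining digraph is the four-cycle, which has six labelings. It counts the number $N(n)$ of quadruples $x,x',y,y'\in Q_n$ with $x,x'\le y,y'$. By (2), $\alpha_1,\alpha_2,\alpha_3$ are polynomials, and
$$\alpha_4=\tfrac14N+\text{a polynomial}.$$

Put $u=x-x'$ and $v=y-y'$, and let $e,e',f,f'$ be the four defects. In each coordinate, one pair of values lies weakly below the other pair. The four values are therefore determined by $u$, $v$, their minimum, and the gap $g\ge0$ between the two pairs.

Let $\mu$ be the sum of the four minima. The conditions on the coordinate sums become $\sum u+e-e'=0$, $\sum v+f-f'=0$, and
$$n-1=\mu+g_a+g_b+|v_a|+|v_b|+\tfrac12(\|u\|_1+e+e'),$$
$$n-1=\mu+g_c+g_d+|u_c|+|u_d|+\tfrac12(\|v\|_1+f+f').$$
Hence $N(n)$ is the coefficient of $(pq)^{n-1}$ in
$$\frac{\Phi(p,q)\,\Phi(q,p)}{(1-pq)^4(1-p)^2(1-q)^2},\qquad \Phi(p,q)=\sum_{\sum u+e-e'=0}p^{(\|u\|_1+e+e')/2}q^{|u_c|+|u_d|}.$$

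Group the terms of $\Phi$ by $k=u_c+u_d$, and use
$$\sum_{i\in\mathbb Z}s^{|i|+|k-i|}=s^{|k|}\left(|k|+\frac{1+s^2}{1-s^2}\right)$$
with $s=\sqrt p$ and with $s=q\sqrt p$. Writing $z=pq$, we obtain
$$\Psi(p):=\frac{\Phi(p,z/p)}{(1-p)^2}=\frac1{(1-p)^2}\sum_{k\in\mathbb Z}z^{|k|}\left(2(1+p)|k|+\frac{1+6p+p^2}{1-p}\right)\left(|k|+\frac{p+z^2}{p-z^2}\right).$$

Let $\mathcal R=\mathbb Q[z,(1-z)^{-1}]$. Then $(1-p)^3(p-z^2)\Psi$ lies in $\mathcal R[p]$ and has degree at most 3 in $p$. Using
$$\sum_kz^{|k|}=\frac{1+z}{1-z},\qquad\sum_k|k|z^{|k|}=\frac{2z}{(1-z)^2},$$
we find that the residue of $\Psi$ at $p=z^2$ is $z^2\eta$, where
$$\eta=\frac{2}{(1-z^2)^2}\cdot\frac{4z(1+z^2)+1+6z^2+z^4}{(1-z)^2}=\frac{2(1+z)^2}{(1-z)^4}\in\mathcal R .$$
Division by the monic polynomial $p-z^2$ now gives
$$\Psi(p)=\frac{z^2\eta}{p-z^2}+\frac{S(p)}{(1-p)^3},\qquad S\in\mathcal R[p],\quad\deg S\le2 .$$

Expand $\Psi=\sum_{j\in\mathbb Z}\psi_jp^j$ in the annulus $|z|<|p|<1$. For $j<0$ we have $\psi_j=\eta z^{-2j}$. For $j\ge0$, $\psi_j$ is a polynomial in $j$ over $\mathcal R$. The constant term of $\Psi(p)\Psi(z/p)$ is $\sum_j\psi_j^2z^j$, so
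$$\sum_nN(n)z^n=\frac z{(1-z)^4}\sum_j\psi_j^2z^j\ \in\ \frac{4z^4(1+z)^4}{(1-z)^{12}(1-z^3)}+\mathcal R .$$

At both primitive cube roots of unity, $z^4(1+z)^4/(1-z)^{12}$ equals $1/729$. So the generating function of $N(n)-\frac4{729}[3\mid n]$ has no pole except at $z=1$. This sequence is therefore a polynomial for large $n$. By Step 3 it is a quasi-polynomial for all $n\ge0$, so it is a polynomial throughout. ∎

From now on, *polynomial* means a polynomial over $\mathbb Q_2$ taking values in $\mathbb Z_2$ at integer points. A function *has degree at most $d$ modulo $2^k$* if it is congruent modulo $2^k$ to a polynomial of total degree at most $d$. We need a standard criterion.

**Lemma 10.** *Suppose that $g(n)$ has degree less than $2^k$ modulo $2^k$ for each $1\le k\le K$. Then $g(n+2^K)\equiv g(n)\pmod{2^K}$.*

*Proof.* Write $g\equiv\sum_{k=1}^K2^{k-1}g_k\pmod{2^K}$ with $\deg g_k<2^k$. With $\Delta$ the forward difference,
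$$g_k(n+2^K)-g_k(n)=\sum_{1\le i<2^k}\binom{2^K}i\Delta^ig_k(n).$$
Each of these binomial coefficients is divisible by $2^{K-k+1}$. ∎

*Proof of Theorem 3.* We have $M=\sum_k2^k\alpha_k$. For $k\le4$, Proposition 9 shows that $M$ has degree at most $3(k-1)<2^k$ modulo $2^k$. Lemma 10 gives (C1) for these $k$, and Corollary 2 then gives (C2).

Proposition 9 also gives
$$M(n)\equiv g(n)+16\,[\,3\mid n\,]\pmod{32},\tag{4}$$
where $g$ is a polynomial of degree at most 12. Hence $M(2^j)-M(0)\equiv16\pmod{32}$ for all large $j$. So $M$ is not 2-adically continuous, and (C1) fails for every $k\ge5$. For each $k$, (C2) implies (C1): compare both $n$ and $n+2^k$ with the same $n'$. So (C2) fails too.

The right side of (1) also has the form (4), because $2\lceil n/2\rceil=n+\sum_{j\ge1}(-2)^{j-1}\binom nj$. By Newton interpolation, it suffices to check (1) for $0\le n\le12$. The values in [P1], computed with desJardins's program, have residues
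$$1,\ 3,\ 19,\ 5,\ 5,\ 23,\ 23,\ 9,\ 25,\ 27,\ 27,\ 29,\ 29$$
modulo 32, and these agree with (1).

Without its last term, the right side of (1) has least period 32. The last term has least period 3. So the least period is 96. ∎

## 5. Proof of Theorem 4

Throughout this section, $m=\lceil n/2\rceil$ and $i'=n-1-i$.

### 5.1 A Gram determinant

We start from Propp's reduction to perfect matchings [P1]. Cutting each tile into two horizontal dominoes produces the unique horizontal domino tiling of $AD_n$. So $L(n)$ counts perfect matchings of two copies of the grid graph
$$\mathcal T_n=\{(x,y)\in\mathbb Z_{\ge0}^2:x+y\le n-1\},$$
in which corresponding vertices of the two hypotenuses are joined by edges. Therefore $L(n)=\sum_S\nu(S)^2$, where $S$ ranges over subsets of the hypotenuse and $\nu(S)$ counts perfect matchings of $\mathcal T_n\setminus S$.

Color $\mathcal T_n$ as a chessboard, with the hypotenuse black. Match each white vertex to its right neighbor. This reference matching misses exactly the vertices $(0,n-1-2i)$, for $0\le i<m$.

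Superimposing it on a perfect matching of $\mathcal T_n\setminus S$ gives disjoint paths from these $m$ vertices to $S$. Read on black vertices, the paths have steps $(2,0)$ and $(1,\pm1)$ and stay in $y\ge0$. This correspondence is a bijection. The network is planar and acyclic, and only the order-preserving connection of starting points to endpoints is possible.

Let
$$D(a,b)=\sum_{r\ge0}2^r\binom ar\binom br\qquad(a,b\ge0)$$
be the Delannoy numbers, and put $D=0$ if an argument is negative. By reflection in $y=-1$, the number of paths from $(0,n-1-2i)$ to $(n-1-j,j)$ is
$$A_i(j)=D(i'-j,\,i)-D(i-j-1,\,i'+1)\qquad(0\le j<n).$$
By the Lindström–Gessel–Viennot lemma [GV], the numbers $\nu(S)$ with $|S|=m$ are, up to sign, the maximal minors of this matrix. The others vanish. By Cauchy–Binet, $L(n)$ is the Gram determinant of $A_0,\dots,A_{m-1}\in\mathbb Z^n$.

For $0\le i<n$, define
$$W_i(j)=D(i-j,\,i')-D(i-j-1,\,i'+1),\qquad B_i=W_i+W_{i'} .$$
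Then $A_i-A_{i+1}=B_i$. If $n=2m-1$, then $A_{m-1}=W_{m-1}$. If $n=2m$, the formula for $A_m$ gives 0. Put $C_i=B_i-B_{i+1}$. By unimodular changes of basis, $L(n)$ is the Gram determinant of
$$B_0,\dots,B_{m-2},\,W_{m-1}\quad(n\text{ odd}),\qquad C_0,\dots,C_{m-2},\,B_{m-1}\quad(n\text{ even}).\tag{5}$$

### 5.2 Keeping track of degrees

Say that a function of several integer variables has *type $(e,c)$* if it equals $\sum_{r\ge0}2^rf_r$, where $f_r$ is a polynomial of degree at most $e+cr$. A negative bound means $f_r=0$. The following rules are immediate.

* Integer affine substitutions preserve type.
* A product of functions of types $(e,c)$ and $(e',c)$ has type $(e+e',c)$.
* A finite difference lowers $e$ by 1, and a summation $\sum_{0\le j<i}$ raises it by 1.
* If $f$ has type $(e,c)$ and is divisible by $2^s$, then $f/2^s$ has type $(e+cs,c)$.

In the last rule it suffices to check divisibility on our index ranges, since they are 2-adically dense.

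Define
$$E(a,b)=\sum_{r\ge1}2^r\left(\binom ar\binom br-\binom{a-1}r\binom{b+1}r\right).$$
The leading terms cancel in each summand, so $E$ has type $(-1,2)$. Direct calculation gives
$$E(0,b)=1+(-1)^b,\qquad E(1,b)=2b,$$
$$E(a,b)\equiv2(b+1-a)\big(1+(a-1)b\big)\pmod 8.\tag{6}$$
We have $W_i(i)=1$, and $W_i(j)=0$ for $j>i$. For $j<i$,
$$W_i(j)=E(i-j,i')\equiv2(n+j)\pmod4.\tag{7}$$

The functions
$$\Gamma(i,k)=E(k-i,k')+\sum_{0\le j<i}E(i-j,i')E(k-j,k'),$$
$$G(i,k)=\Gamma(i,k)+\Gamma(i,k')+\Gamma(k,i')+\Gamma(k',i')$$
have type $(-1,2)$ in $(i,k,n)$. From the value of $E(0,b)$,
$$\langle W_i,W_k\rangle=\Gamma(i,k)-\delta_{ik}(-1)^{i'}\qquad(i\le k),\tag{8}$$
$$\langle B_i,B_k\rangle=G(i,k)-\delta_{ik}\big((-1)^i+(-1)^{i'}\big)\qquad(i\le k<k').\tag{9}$$

By (7), $\langle W_i,W_k\rangle\equiv2(n+i)\pmod4$ for $i<k$. Also $B_i$ has exactly two odd entries when $i<i'$. Hence
$$\langle B_i,B_i\rangle\equiv2\quad(i<i'),\qquad\langle B_i,B_k\rangle\equiv2(n-1)\quad(i<k<k')\pmod4.\tag{10}$$

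**Proposition 11.** *The Gram matrix of (5) has the form*
$$\varepsilon\begin{pmatrix}2I+4Y&2\beta\\2\beta^{\mathsf T}&\gamma\end{pmatrix},$$
*where $\varepsilon=1$ for odd $n$ and $\varepsilon=2$ for even $n$. For each parity of $n$, as functions of the indices and $m$:*

1. *$\gamma$ is odd and has type $(1,2)$, and $\beta_i$ has type $(2,2)$.*
2. *The entries $Y_{ik}$ with $i<k$ are given by one function of type $(4,2)$, and the entries $Y_{ii}$ by another.*
3. *$Y_{ii}$ has degree at most 2 modulo 2.*

*Proof for odd $n$.* The number $\gamma=\langle W_{m-1},W_{m-1}\rangle$ is odd, and by (8) it has type $(0,2)$. Next, $2\beta_i=\Gamma(i,m-1)+\Gamma(m-1,i')$, so $\beta_i$ has type $(1,2)$.

Since $(-1)^i=\sum_r(-2)^r\binom ir$, the correction $2(-1)^i$ in (9) has type $(-1,2)$. By (9) and (10), the entries of $Y$ are integers and have type $(3,2)$.

Finally, (7) gives
$$\langle B_i,B_i\rangle\equiv2+4\sum_{i<j<i'}(n+j)\pmod8,$$
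which proves assertion 3.

*Proof for even $n$.* Now the correction in (9) vanishes. So $2\gamma=G(m-1,m-1)$ and $4\beta_i=G(i,m-1)-G(i+1,m-1)$. Together with (10), this proves assertion 1.

For $i<k$ we have $\langle C_i,C_k\rangle=\Delta_i\Delta_kG(i,k)$, which has type $(-3,2)$. Modulo 8, the sum in the definition of $\Gamma(i,k)$ does not depend on $k$.

To treat the other term of $\Gamma$, put $a=k-i-1$ and $b=k'$. The mixed difference $\Delta_i\Delta_k$ of $(b-a)(1+ab)$ is $4b-2a-2$. So (6) gives
$$\Delta_i\Delta_k\Gamma(i,k)\equiv4(k-i)\pmod8.$$
Applying this to the four terms of $G$,
$$\langle C_i,C_k\rangle\equiv4\big((k-i)+(k'-1-i)+(i'-1-k)+(i'-k')\big)\equiv0\pmod8 .$$
Thus $Y_{ik}=\langle C_i,C_k\rangle/8$ is an integer and has type $(3,2)$.

On the diagonal,
$$\langle C_i,C_i\rangle=G(i,i)-2G(i,i+1)+G(i+1,i+1).$$
This is a difference of two first differences, so it has type $(-2,2)$.

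By (7), every entry of $C_i$ is divisible by 4, except those in the four distinct positions $i,\ i+1,\ i'-1,\ i'$. These entries are
$$3-2i'+V(i),\qquad-1+V(i+1),\qquad2i-1,\qquad1,$$
where $V(j)=E(i'-j,i)-E(i'-1-j,i+1)$. The function $V$ is a difference in $i$, so it has type $(-2,2)$.

Each of the four entries is therefore congruent modulo 8 to $1+2\lambda+4\mu$, for polynomials with $\deg\lambda\le1$ and $\deg\mu\le2$. Its square is congruent to
$$1+8\left(\binom{\lambda+1}2+\mu\right)\pmod{16}.$$
Hence $Y_{ii}=(\langle C_i,C_i\rangle-4)/8$ is an integer, has type $(4,2)$, and has degree at most 2 modulo 2. ∎

### 5.3 Conclusion

Put $U=Y-\beta\beta^{\mathsf T}/\gamma$, a symmetric matrix of size $m-1$ over $\mathbb Z_2$. Taking a Schur complement in Proposition 11 gives
$$L(n)=\varepsilon^m\,2^{m-1}\,\gamma\,\det(I+2U).$$
Both $\gamma$ and $\det(I+2U)$ are 2-adic units. This proves (C3).

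For (C4), it suffices to check that each of these two factors has degree less than $2^k$ modulo $2^k$ for every $k$, and then apply Lemma 10. For $\gamma$, the degree is at most $2k-1<2^k$.

Write $\gamma=1+2\gamma_1$, where $\gamma_1$ has type $(3,2)$. Then $2\gamma_1$ has type $(0,3)$, and so does $1/\gamma=\sum_j(-2\gamma_1)^j$. So the diagonal entries of $U$, and its entries above the diagonal, are given by functions of type $(4,3)$. Expand
$$\det(I+2U)=\sum_{s\ge0}2^s\tau_s(m),\qquad \tau_s(m)=\sum_{0\le i_1<\dots<i_s<m-1}\det(U_{i_ai_b})_{a,b=1}^s .$$
Each minor has type $(4s,3)$. The $s$ nested summations show that $\tau_s$ has type $(5s,3)$, by a formula valid for all $m\ge1$.

Therefore $\det(I+2U)$ has degree at most $5(k-1)$ modulo $2^k$. This is less than $2^k$ unless $k=2$ or $k=3$. For those two cases, choose a polynomial $b_i\equiv\beta_i\pmod2$ of degree at most 2.

* Modulo 2, $U_{ii}\equiv Y_{ii}+b_i$ has degree at most 2. So $\tau_1$ has degree at most 3 modulo 2.
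* Modulo 4, $U_{ii}\equiv Y_{ii}-b_i^2-2b_i\gamma_1$ has degree at most 6. So $\tau_1$ has degree at most 7 modulo 4.
* Modulo 2, $U_{ii}U_{jj}-U_{ij}^2\equiv U_{ii}U_{jj}+U_{ij}$ has degree at most 4. So $\tau_2$ has degree at most 6 modulo 2.

Hence $\det(I+2U)=1+2\tau_1+4\tau_2+\cdots$ has degree at most 3 modulo 4, and at most 7 modulo 8. Lemma 10 gives (C4), and Theorem 4 is proved. ∎

## 6. Two remaining questions

Theorem 3 shows that 3 divides the period of $M(n)$ modulo 32. I do not know whether every prime divides the period of $M(n)$ modulo some power of 2.

At $w=0$, which counts pure domino tilings, Theorem 1 gives no congruences. Whether Cohn's theorem itself extends to arbitrary block regions is not decided here.
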